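\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lap}{\mathscr{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Probabilistic well-posedness using Schatten norms]{A short proof of
probabilistic well-posedness for generalized cubic Schr\"odinger equations
using Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casteras, F\"oldes, Oliveira, and
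Uraltsev on the almost sure local well-posedness of
\[
(i\partial_t+\Lap)u=\pm|u|^2u\qquad\text{on } I\times\R^d,
\]
where $\Lap$ has order $\sigma\ge2$ and the initial datum is randomized at unit
frequency scale. The only dispersive input is the elementary $L^2$ bound for a
product of two transversal waves. The only probabilistic input is the expansion
of one even moment, applied to a Schatten norm. No directional norms or maximal
estimates are needed. The argument also lowers the regularity threshold when
$\sigma>2$ and $\frac{3\sigma}{2}<d<\frac{7\sigma}{2}-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:nls}
\begin{cases}
(i\partial_t+\Lap)u=\pm|u|^2u\quad\text{on } I\times\R^d,\\
u(0)=f^\omega,
\end{cases}
\end{equation}
where $f^\omega$ is the Wiener randomization of a function $f\in H^S(\R^d)$,
defined in Section~\ref{sec:setup}. The operator $\Lap$ is a Fourier multiplier
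with a smooth real symbol $m$ of order $\sigma\ge2$. This means that, for all
sufficiently large $|\xi|$,
\begin{equation}\label{eq:symbol}
\begin{gathered}
|\partial^\alpha m(\xi)|\lesssim|\xi|^{\sigma-|\alpha|}\quad(1\le|\alpha|\le3),\\
|\nabla m(\xi)|\gtrsim|\xi|^{\sigma-1},\qquad
|\det D^2m(\xi)|\gtrsim|\xi|^{d(\sigma-2)}.
\end{gathered}
\end{equation}
The basic examples are $\Delta$ and $\Delta^2$, and the scaling critical
exponent is $s_c=\frac{d-\sigma}{2}$. Casteras, F\"oldes, Oliveira, and Uraltsev
\cite{CFOU} showed that \eqref{eq:nls} almost surely has a local solution
whenever $S$ exceeds
\[
S_{\min}(d,\sigma)=\max\Big\{\frac{2-\sigma}{4},\
\frac{2d+4-5\sigma}{8},\ \frac{d+2-3\sigma}{2}\Big\}.
\]
We give a simpler proof of their theorem. It works for all $S$ above
\begin{equation}\label{eq:Sstar}
S_*(d,\sigma)=\max\Big\{\frac{2-\sigma}{4},\
\frac{d+3-3\sigma}{4},\ \frac{d+2-3\sigma}{2}\Big\}\le S_{\min}(d,\sigma).
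\end{equation}

\subsection{History and background}
The decomposition of a solution into a random free wave and a smoother remainder
was used by Bourgain \cite{Bou96} on the torus. B\'enyi, Oh, and Pocovnicu
\cite{BOP1,BOP2} carried it out on $\R^d$ for the Wiener randomization, using
Fourier restriction spaces and the bilinear estimate of \cite{Bou98}. In
\cite{BOP3} they lowered the required regularity by subtracting higher order
terms. Shen, Soffer, and Wu \cite{SSW} refined the bilinear approach in
dimension three.

Dodson, L\"uhrmann, and Mendelson \cite{DLM} worked instead with directional
smoothing and maximal estimates. Casteras, F\"oldes, and Uraltsev extended this
method to general operators in \cite{CFU1}, and combined it with expansions of
arbitrary order for $\Lap=\Delta$ in \cite{CFU2}. The paper \cite{CFOU} does
both. Its proof splits frequency space into sectors, constructs a basis adapted
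to $m$ in each sector, and derives a directional maximal estimate from theorems
of Shiraki and Rogers. For the inhomogeneous and the probabilistic estimates it
refers to the earlier papers. We know of no other proof of its main theorem.

From \cite{CFU2,CFOU} we keep the general plan: one scale of norms for the
remainder, a stronger one for the expansion, and a comparison of the two on
functions with small Fourier support. We carry it out in the $X^{s,b}$ setting
of \cite{BOP1}, and we define the stronger norm by viewing a function as an
operator on free waves. Estimating random operators through traces is a known
device in this subject, due to Bourgain \cite{Bou96} and to Deng, Nahmod, and
Yue \cite{DNY}. It is closely related to the noncommutative Khintchine
inequality \cite{LP}; see \cite{Kan}. We need only a crude form of it, which we
prove. The Whitney argument in Section~\ref{sec:linear} is that of Tao, Vargas,
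and Vega \cite{TVV}.

\subsection{Statement of main result and contextual remarks}
By a solution of \eqref{eq:nls} we mean a function $u\in L^4(I\times\R^d)$ with
\[
u(t)=e^{it\Lap}f^\omega\mp i\int_0^te^{i(t-t')\Lap}(|u|^2u)(t')\,dt',
\qquad t\in I.
\]
The integral converges in $H^{-d/4}$, which contains $L^{4/3}$. The terms of the
expansion are $z_1=e^{it\Lap}f^\omega$, $z_n=0$ for even $n$, and
\begin{equation}\label{eq:zn}
z_n(t)=\mp i\sum_{n_1+n_2+n_3=n}\int_0^te^{i(t-t')\Lap}
(z_{n_1}\overline{z_{n_2}}z_{n_3})(t')\,dt'
\end{equation}
for odd $n\ge3$. Unfolding the recursion gives the sums over ternary trees used
in \cite{CFOU}. Put $\tau_c=\frac12\max(s_c,0)$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\sigma\ge2$, assume \eqref{eq:symbol}, and let
$f\in H^S(\R^d)$ with $S>S_*(d,\sigma)$. If $d\ge\sigma$, let $\kappa_0$ be the
least positive odd integer with
\[
S+(\kappa_0+1)\Big(S+\frac{\sigma-2}{2}\Big)>s_c ,
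\]
and if $d<\sigma$, let $\kappa_0=3$. For each $\kappa\ge\kappa_0$ there are
$s>\max(S,s_c,0)$ and $\tau>\tau_c$ such that, for almost every $\omega$,
problem \eqref{eq:nls} has a solution
\[
u=\sum_{n\le\kappa}z_n+v,\qquad v\in C(I;H^s)\cap L^4(I;W^{\tau,4}),
\]
on some open interval $I\ni0$. Moreover:
\begin{enumerate}
\item[(i)] $v\in C(I;\dot H^{s_c})$ if $\sigma<2d$;
\item[(ii)] $u$ is the only solution in
$\sum_{n\le\kappa}z_n+\bigcup_{\tau'>\tau_c}L^4(I;W^{\tau',4})$.
\end{enumerate}
\end{theorem}

We compare this with \cite[Theorem 1.1]{CFOU} on three points.

\emph{Regularity.} The inequality in \eqref{eq:Sstar} is strict when $\sigma>2$
and $\frac{3\sigma}2<d<\frac{7\sigma}2-2$. For instance, for $\Delta^2$ on
$\R^8$ the condition $S>0$ becomes $S>-\frac14$.

\emph{Uniqueness.} As in \cite{CFOU}, uniqueness is proved in an auxiliary
class, and we do not claim unconditional uniqueness. Our class contains theirs.
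Indeed, \cite[Proposition 8.1]{CFOU} gives uniqueness among remainders for which
the directional norm \cite[(4.1)]{CFOU} of some order $\mathfrak s>s_c>0$ is
finite. H\"older's inequality between the smoothing and maximal components of
that norm bounds the part of $v$ at frequency $N$ by $CN^{s_c/2-\mathfrak s}$ in
$L^4_{t,x}$, and $\mathfrak s-s_c/2>\tau_c$.

\emph{Dimension.} The proof in \cite{CFOU} assumes $d>\sigma\ge2$; see
Propositions 3.2 and 3.3 there. Our range $\sigma<2d$ in (i) is larger, and it
cannot be extended. If $\sigma\ge2d$, as is always the case when $d=1$, then (i)
fails even for smooth solutions. To see this, take $0\le\hat f\in C_c^\infty$
with $\hat f(0)>0$ and randomize with signs, so that $f^\omega=f$ with positive
probability. If (i) held for $\kappa=2j-1$ and $\kappa=2j+1$, then
$z_{2j+1}(t)$ would lie in $\dot H^{s_c}$, with $s_c\le-d/2$. But its Fourier
transform is continuous, and its value
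$\frac{(\mp it)^j}{j!}\int|f|^{2j}f\,dx+O(|t|^{j+1})$ at the origin is nonzero
for small $t\ne0$.

\subsection{Outline of the argument}

\subsubsection*{First step}
Transversality gives an $L^2$ bound for the product of two free waves. The bound
improves when one of the waves has Fourier support in a cube of bounded size.

\subsubsection*{Second step}
We define a norm $Y^r$ that records this improved bound as a property of the
operator $\phi\mapsto u\cdot e^{it\Lap}\phi$. We measure the operator in a
Schatten class of large even order $p$, which costs an arbitrarily small power
of the frequency. Then $\|u\|_{Y^r}^p$ is a multilinear expression in $u$, so
random sums can be estimated in $Y^r$ by expanding the $p$-th moment.

\subsubsection*{Third step}
Two applications of the bilinear bound give a trilinear estimate. This one
estimate controls both the terms $z_n$ and the fixed point problem for $v$.

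\subsection*{Organization of the paper}
Section~\ref{sec:setup} fixes notation. Sections~\ref{sec:linear},
\ref{sec:norms}, and \ref{sec:multi} carry out the three steps.
Section~\ref{sec:prob} bounds the terms $z_n$, Section~\ref{sec:iter} proves
existence and uniqueness of the remainder, and Section~\ref{sec:proof} chooses
the parameters. Apart from textbook facts, the only result we quote is the
one-variable inequality \eqref{eq:GTV}.

\section{Notation and setup}\label{sec:setup}

Throughout, $d\ge2$, $\sigma\ge2$, and
\[
\beta=\frac{d-2}2,\qquad\gamma=\frac{\sigma-2}2,\qquad
\text{so that}\quad s_c=\beta-\gamma.
\]
Time intervals are contained in $J=[-1,1]$, and $L^q_I$ stands for
$L^q(I\times\R^d)$. The letters $M,N$ denote elements of $\{1,2,4,\dots\}$. The
$P_N$ are smooth Littlewood--Paley projections with $\sum_NP_N=1$, localizing to
$N/2\le|\xi|\le2N$ if $N>1$ and to $|\xi|\le2$ if $N=1$. For a cube $Q$ we
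define $\phi_Q$ by $\widehat{\phi_Q}=\one_Q\hat\phi$.

Let $\psi\in C_c^\infty(\R^d)$ be supported in the unit ball, with
$\sum_{k\in\Z^d}\psi(\cdot-k)=1$. Let $(g_k)_{k\in\Z^d}$ be independent,
identically distributed complex random variables with mean zero and finite
moments of all orders. The Wiener randomization of $f$ is
\[
f^\omega=\sum_{k\in\Z^d}g_k(\omega)f_k,\qquad\hat f_k=\psi(\cdot-k)\hat f.
\]
Since $\sum_k\|f_k\|_{H^S}^2\lesssim\|f\|_{H^S}^2$, the series converges in
$L^2(\Omega;H^S)$.

For an operator $A$ between Hilbert spaces and an even integer $p$, the Schatten
norm is given by $\|A\|_{\Sch^p}^p=\tr\big((A^*A)^{p/2}\big)$. It is the
$\ell^p$ norm of the singular values, so
\begin{equation}\label{eq:schatten}
\|A\|\le\|A\|_{\Sch^p}\le\|A\|^{1-2/p}\|A\|_{\Sch^2}^{2/p}.
\end{equation}

\section{Linear estimates}\label{sec:linear}

We need two estimates for free waves. For $\epsilon>0$ put
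\[
B_\epsilon(M,N)=\min(M,N)^{\frac12}\max(M,N)^{-\frac{\sigma-1}2+\epsilon}.
\]

\begin{proposition}[$L^4$ estimate]\label{prop:L4}
If $\hat\phi$ is supported in a cube of side $R\ge1$, then
\begin{align}
\|e^{it\Lap}P_N\phi\|_{L^4_J}^2&\lesssim
R^\beta N^{-\gamma}\log(2RN^\gamma)\,\|\phi\|_2^2,\label{eq:L4}\\
\|e^{it\Lap}\phi\|_{L^4_J}&\lesssim_\tau R^\tau\|\phi\|_2
\qquad\text{for every }\tau>\tau_c.\label{eq:L4cube}
\end{align}
\end{proposition}

\begin{proposition}[Bilinear estimate]\label{prop:bil}
If one of $\hat\phi_1,\hat\phi_2$ is supported in a cube of side $R\ge1$, then
\[
\|e^{it\Lap}P_M\phi_1\cdot e^{it\Lap}P_N\phi_2\|_{L^2_J}
\lesssim_\epsilon R^\beta B_\epsilon(M,N)\|\phi_1\|_2\|\phi_2\|_2 .
\]
For arbitrary $\phi_1,\phi_2\in L^2$ the same holds with $R=\min(M,N)$.
\end{proposition}

Both follow from a standard lemma.

\begin{lemma}[Transversality]\label{lem:trans}
Let $\hat\phi_1,\hat\phi_2$ be supported in cubes $Q,Q'$ of side $K>0$. Suppose
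that a unit vector $\nu$ satisfies
$\nu\cdot(\nabla m(\xi)-\nabla m(\eta))\ge V>0$ for all $\xi\in Q$ and
$\eta\in Q'$. Then
\[
\|e^{it\Lap}\phi_1\cdot e^{it\Lap}\phi_2\|_{L^2(\R\times\R^d)}
\lesssim K^{\frac{d-1}2}V^{-\frac12}\|\phi_1\|_2\|\phi_2\|_2 .
\]
\end{lemma}

\begin{proof}
The spatial Fourier transform of the product at $\zeta$ is
\[
\int_{Q\cap(\zeta-Q')}e^{it(m(\xi)+m(\zeta-\xi))}G_\zeta(\xi)\,d\xi,
\qquad G_\zeta(\xi)=\hat\phi_1(\xi)\hat\phi_2(\zeta-\xi).
\]
Write $\xi=\xi'+y\nu$ with $\xi'\perp\nu$. For fixed $\xi'$, the variable $y$
runs over an interval on which $m(\xi)+m(\zeta-\xi)$ has derivative at least
$V$. Taking this function as a new variable and using Plancherel's theorem in
$t$, we bound the $L^2_t$ norm of the $y$-integral by
$CV^{-1/2}\|G_\zeta\|_{L^2_y}$. The variable $\xi'$ runs over a set of measure
$O(K^{d-1})$. By the Minkowski and Cauchy--Schwarz inequalities, the whole
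integral therefore has $L^2_t$ norm at most $CK^{(d-1)/2}V^{-1/2}\|G_\zeta\|_2$.
Now take the $L^2$ norm in $\zeta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:L4}}
For bounded $N$, \eqref{eq:L4} follows from Bernstein's inequality. Let $N$ be
large and let $c>0$ be a small constant. After splitting $P_N\phi$ into $O_c(1)$
pieces, it suffices to estimate $e^{it\Lap}\phi$ when $\hat\phi$ is supported in
a cube $Q_0$ of side $c\min(R,N)$ on which $|\xi|\approx N$. Let $H$ be the
Hessian of $m$ at the center of $Q_0$. By \eqref{eq:symbol} and Cramer's rule,
\[
\|H^{-1}\|\lesssim N^{2-\sigma},\qquad
\|D^2m-H\|\lesssim cN^{\sigma-2}\quad\text{on }Q_0.
\]

For dyadic subcubes $Q,Q'$ of $Q_0$ with the same side $K$, write $Q\sim Q'$ if
they do not touch but their parents do. The sets $Q\times Q'$ with $Q\sim Q'$
partition $Q_0\times Q_0$ up to a null set, and each $Q$ has $O(1)$ partners.
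Hence
\[
(e^{it\Lap}\phi)^2=\sum_{Q\sim Q'}e^{it\Lap}\phi_Q\cdot e^{it\Lap}\phi_{Q'}.
\]
If $Q\sim Q'$, then $|\xi-\eta|\lesssim K$ on $Q\times Q'$, and some signed
coordinate vector $\nu_0$ satisfies $\nu_0\cdot(\xi-\eta)\ge K$ there. With
$\nu=H^{-1}\nu_0/|H^{-1}\nu_0|$ and $c$ small we get
\[
\nu\cdot(\nabla m(\xi)-\nabla m(\eta))
=\frac{\nu_0\cdot(\xi-\eta)}{|H^{-1}\nu_0|}+O(cKN^{\sigma-2})
\gtrsim KN^{\sigma-2}.
\]
So Lemma~\ref{lem:trans} bounds the $L^2_J$ norm of the corresponding product by
$CK^\beta N^{-\gamma}\|\phi_Q\|_2\|\phi_{Q'}\|_2$. Bernstein's inequality bounds
it by $CK^{\beta+1}\|\phi_Q\|_2\|\phi_{Q'}\|_2$. Summing over the pairs of each
size by Cauchy--Schwarz gives
\[
\|e^{it\Lap}\phi\|_{L^4_J}^2\lesssim
\sum_{K\le R}K^\beta\min(K,N^{-\gamma})\|\phi\|_2^2
\lesssim R^\beta N^{-\gamma}\log(2RN^\gamma)\|\phi\|_2^2 .
\]
This proves \eqref{eq:L4}. In that estimate we may replace $R$ by $\min(R,4N)$,
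and then its right side is $\lesssim R^{2\tau_c}\log(2R)\|\phi\|_2^2$ for every
$N$. Only $O(\log2R)$ of the functions $P_N\phi$ are nonzero, so
\eqref{eq:L4cube} follows. \qed

\subsection{Proof of Proposition \ref{prop:bil}}
By symmetry let $M\le N$. The symbol of $P_M$ is supported in a cube of side
$4M$. So the second assertion follows from the first, and in the first we may
assume $R\le4M$. One of the two functions has Fourier support in a cube of side
$R$; decompose the other along a grid of such cubes. The resulting products have
boundedly overlapping spatial Fourier supports. We may therefore assume that
$\hat\phi_1,\hat\phi_2$ are supported in cubes $Q,Q'$ of side $R$ that meet the
supports of the symbols of $P_M,P_N$, respectively.

Suppose that $N/M$ exceeds a large constant. Then
$|\nabla m|\lesssim M^{\sigma-1}$ on $Q$, while on $Q'$ the gradient is within
$O(MN^{\sigma-2})$ of a fixed vector of length $\approx N^{\sigma-1}$.
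Lemma~\ref{lem:trans} applies with $V\approx N^{\sigma-1}$, and
$R^{(d-1)/2}\lesssim R^\beta M^{1/2}$ gives the claim. In the remaining case
$M\approx N$ we have $B_\epsilon(M,N)\approx N^{-\gamma+\epsilon}$, and the claim
follows from H\"older's inequality and \eqref{eq:L4}. \qed

\section{Evolution norms}\label{sec:norms}

The Bourgain norms are
$\|u\|_{X^{r,b}}=\|e^{-it\Lap}u(t)\|_{H^b(\R;H^r(\R^d))}$. We recall two
properties, valid for $\frac12<b<1$. First, let $u^\lambda$ be the Fourier
transform in time of $e^{-it\Lap}u(t)$. Fourier inversion and Cauchy--Schwarz
give
\begin{equation}\label{eq:transfer}
u(t)=\int_\R e^{2\pi it\lambda}e^{it\Lap}u^\lambda\,d\lambda,\qquad
\int_\R\|u^\lambda\|_{H^r}\,d\lambda\lesssim\|u\|_{X^{r,b}}.
\end{equation}
Thus $X^{r,b}$ embeds in the bounded continuous $H^r$-valued functions. Also,
$u^\lambda$ inherits the spatial Fourier support of $u$, so by Minkowski's
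inequality our estimates for free waves extend to $X^{r,b}$.

Second, fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $J$. By
\cite[Lemma 2.1]{GTV},
\begin{equation}\label{eq:GTV}
\Big\|\chi(t)\int_0^tG(t')\,dt'\Big\|_{H^b(\R)}\lesssim\|G\|_{H^{b-1}(\R)}.
\end{equation}
Applying this at each spatial frequency, we obtain
\begin{equation}\label{eq:duhamel}
\|\D F\|_{X^{r,b}}\lesssim\|F\|_{X^{r,b-1}},\qquad
\D F(t):=\mp i\chi(t)\int_0^te^{i(t-t')\Lap}F(t')\,dt'.
\end{equation}

Let $0<\epsilon<\frac12$ be a small parameter. Fix an even integer
$p\ge2(d+\sigma)/\epsilon$, and set
\[
b=\frac1{2-\epsilon},\qquad X^r=X^{r,b},\qquad B=B_\epsilon .
\]
To $u\in X^r$ we attach the operators
\[
A_{M,N}[u]\colon L^2(\R^d)\to L^2_J,\qquad
\phi\mapsto P_Mu\cdot e^{it\Lap}P_N\phi.
\]
As an operator acting on $\hat\phi$, this has a kernel whose modulus is
$|P_Mu(t,x)|$ times that of the symbol of $P_N$. Therefore
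\begin{equation}\label{eq:HS}
\|A_{M,N}[u]\|_{\Sch^2}\lesssim N^{d/2}M^{-r}\|u\|_{X^r}.
\end{equation}
We define $Y^r\subset X^r$ by the norm
\begin{equation}\label{eq:Y}
\|u\|_{Y^r}^p=\|u\|_{X^r}^p+\sum_{M,N}
\Big(\frac{M^r}{B(M,N)}\Big)^p\|A_{M,N}[u]\|_{\Sch^p}^p .
\end{equation}
It is a Banach space by \eqref{eq:HS} and Fatou's lemma, and it decreases as $r$
increases.

\begin{lemma}\label{lem:unit}
If the spatial Fourier support of $u$ lies in a cube of side $R\ge1$, then
$\|u\|_{Y^r}\lesssim_R\|u\|_{X^r}$, uniformly in the position of the cube.
\end{lemma}

\begin{proof}
Let $\|u\|_{X^r}=1$ and $N_*=\max(M,N)$. Proposition~\ref{prop:bil} with
\eqref{eq:transfer}, and \eqref{eq:HS}, give respectively
\begin{align*}
\|A_{M,N}[u]\|&\lesssim_RM^{-r}B_{\epsilon/4}(M,N),\\
\|A_{M,N}[u]\|_{\Sch^2}&\lesssim M^{-r}B_{\epsilon/4}(M,N)N_*^{(d+\sigma)/2}.
\end{align*}
By \eqref{eq:schatten} and the choice of $p$,
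\[
\|A_{M,N}[u]\|_{\Sch^p}\lesssim_RM^{-r}B_{\epsilon/4}(M,N)N_*^{\epsilon/2}
=M^{-r}B(M,N)N_*^{-\epsilon/4}.
\]
The last factor makes the sum in \eqref{eq:Y} converge.
\end{proof}

\section{Multilinear estimates}\label{sec:multi}

Combining \eqref{eq:transfer} with the definition \eqref{eq:Y} and with
Proposition~\ref{prop:bil}, respectively, we get the two bounds
\begin{equation}\label{eq:bil}
\|P_Mu\cdot P_Nw\|_{L^2_J}\lesssim\frac{B(M,N)}{M^rN^{r'}}\|w\|_{X^{r'}}\times
\begin{cases}
\|u\|_{Y^r},\\
\min(M,N)^\beta\|u\|_{X^r}.
\end{cases}
\end{equation}
So the factor $\min(M,N)^\beta$ is lost only when neither function is measured
in a $Y$ norm. From now on we assume that
\begin{equation}\label{eq:Ss}
S>-\frac\gamma2,\qquad
\max(S,s_c,0)<s<\min\Big(S+\sigma-1,\ 2S+\sigma-\frac32\Big),
\end{equation}
and that $\epsilon<S+\gamma/2$. Taking $w=u$ and $M=N$ in \eqref{eq:bil} gives
$\|P_Nu\|_{L^4_J}^2\lesssim N^{-2S-\gamma+\epsilon}\|u\|_{Y^S}^2$. From this and
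from \eqref{eq:L4cube} we obtain
\begin{equation}\label{eq:emb}
Y^S\subset L^4_J,\qquad
X^s\subset L^4(J;W^{\tau,4})\quad\text{for }0\le\tau<s-\tau_c.
\end{equation}
Note that $s-\tau_c>\tau_c$. For an interval $I\subset J$ put
\[
\T_I(u_1,u_2,u_3)=\D(\one_Iu_1\overline{u_2}u_3).
\]

\begin{proposition}\label{prop:tri}
For each $j=1,2,3$, let either $E_j=Y^{r_j}$ with $r_j\ge S$, or $E_j=X^{r_j}$
with $r_j=s$. Let $0\le r\le s$. If all three spaces are of type $Y$, assume
also that $r<r_1+r_2+r_3+2\gamma$. Then, for all sufficiently small $\epsilon$,
\[
\|\T_I(u_1,u_2,u_3)\|_{X^r}\lesssim|I|^{\epsilon/2}\prod_{j=1}^3\|u_j\|_{E_j}.
\]
\end{proposition}

\begin{proof}
Normalize $\|u_j\|_{E_j}=1$, and put $h_j=P_{N_j}u_j$ and
$F=\one_Ih_1\overline{h_2}h_3$. By \eqref{eq:emb}, these pieces sum to
$\one_Iu_1\overline{u_2}u_3$ in $L^{4/3}$. By \eqref{eq:duhamel}, it suffices to
sum their $X^{r,b-1}$ norms. The position of the conjugate will play no role, so
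we relabel to have $N_1\ge N_2\ge N_3$. Let $\Lambda$ be the product of
$N_j^\beta$ over all indices $j$ of type $X$ except the smallest such index. In
particular $\Lambda=1$ if at most one index has type $X$. Set
\[
W=N_1^{1-\sigma}(N_2N_3)^{1/2}\,\Lambda\,N_1^{-r_1}N_2^{-r_2}N_3^{-r_3}.
\]

\emph{Step 1: $\|F\|_{X^{0,-b}}\lesssim N_1^{3\epsilon}W$.}
Let $\|w\|_{X^0}=1$ and $h_0=P_{N_0}w$. The integral $\iint F\overline{h_0}$
vanishes unless $\max(N_0,N_2)\approx N_1$. We split the four functions into two
pairs, and apply Cauchy--Schwarz and \eqref{eq:bil}.
\begin{itemize}
\item If $u_1$ has type $X$, use the pairs $(h_1,h_3)$ and $(h_2,h_0)$. For
$j=2,3$, we lose at most $N_j^\beta$, and only if $u_j$ has type $X$.
\item If $u_1$ and $u_2$ have type $Y$, use the same pairs. There is no loss.
\item If $u_1$ has type $Y$ and $u_2$ has type $X$, pair $h_3$ with whichever of
$h_0,h_2$ has the higher frequency, and pair $h_1$ with the other. We lose at
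most $N_3^\beta$, and only if $u_3$ has type $X$.
\end{itemize}
In every case the total loss is at most $\Lambda$. Each pair contains a
frequency comparable to $N_1$, so the two factors $B$ have product
$\lesssim N_1^{1-\sigma+2\epsilon}(N_2N_3)^{1/2}$. Summing over the
$O(\log2N_1)$ values of $N_0$ proves the claim by duality.

\emph{Step 2: $W\le N_1^{-r-\delta}$ for some $\delta>0$ independent of
$\epsilon$.}
Since $W$ is a monomial in $N_2,N_3$, its maximum over
$1\le N_3\le N_2\le N_1$ is attained at one of three corners. At each corner
$W=N_1^{-a}$, and we check from \eqref{eq:Ss} that $a>r$.
\begin{itemize}
\item At $(N_2,N_3)=(1,1)$ we have $a=r_1+\sigma-1\ge S+\sigma-1>s$.
\item At $(N_1,1)$ we have $a=r_1+r_2+\sigma-\frac32\ge2S+\sigma-\frac32>s$,
unless $u_1$ and $u_2$ both have type $X$. In that case
$a=2s-s_c+\gamma+\frac12>s$.
\item At $(N_1,N_1)$, let $\ell$ be the number of indices of type $X$. If
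$\ell=0$, then $a=r_1+r_2+r_3+2\gamma>r$. If $\ell\ge1$, then
\begin{align*}
a&\ge\ell s+(3-\ell)S+2\gamma-(\ell-1)\beta\\
&=s+(\ell-1)(s-s_c)+(3-\ell)(S+\gamma)>s.
\end{align*}
\end{itemize}

\emph{Step 3: summation.}
Bernstein's inequality gives the crude bound
\[
\|F\|_{X^{0,0}}=\|F\|_{L^2_I}\lesssim
|I|^{1/2}N_1^d\prod_jN_j^{-r_j}\le|I|^{1/2}N_1^{d+\sigma-1}W.
\]
The spatial frequencies of $F$ are $O(N_1)$, and we have $r\ge0$ and
$b-1=-(1-\epsilon)b$. So H\"older's inequality on the Fourier side gives
\[
\|F\|_{X^{r,b-1}}\lesssim
N_1^r\|F\|_{X^{0,-b}}^{1-\epsilon}\|F\|_{X^{0,0}}^\epsilon
\lesssim|I|^{\epsilon/2}N_1^{(d+\sigma+2)\epsilon-\delta}.
\]
This is summable over $N_1\ge N_2\ge N_3$ once $(d+\sigma+2)\epsilon<\delta$.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

For a word $\kk=(k_1,\dots,k_n)\in(\Z^d)^n$ of odd length, write
$g_\kk=g_{k_1}\overline{g_{k_2}}g_{k_3}\cdots g_{k_n}$, with every second factor
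conjugated.

\begin{lemma}\label{lem:random}
Fix an odd $n$. Suppose that deterministic functions $u_\kk$ satisfy
$\|u_\kk\|_{Y^r}\lesssim c_{k_1}\cdots c_{k_n}$, where $c\in\ell^2(\Z^d)$ is
nonnegative. Then the sums
\[
\Sigma_K=\sum_{|k_1|,\dots,|k_n|\le K}g_\kk u_\kk
\]
converge in $L^p(\Omega;Y^r)$ as $K\to\infty$.
\end{lemma}

\begin{proof}
We have $\|u\|_{Y^r}^p=\Phi(u,\dots,u)$, where
\begin{multline*}
\Phi(u_1,\dots,u_p)=\prod_{i=1}^{p/2}\langle u_{2i},u_{2i-1}\rangle_{X^r}\\
+\sum_{M,N}\Big(\frac{M^r}{B(M,N)}\Big)^p
\tr\prod_{i=1}^{p/2}A_{M,N}[u_{2i-1}]^*A_{M,N}[u_{2i}].
\end{multline*}
The form $\Phi$ is linear or conjugate linear in each argument. H\"older's
inequality, for Schatten norms and then for sums, gives
$|\Phi(u_1,\dots,u_p)|\le\prod_i\|u_i\|_{Y^r}$.

For $K<K'$, use $\Phi$ to expand $\E\|\Sigma_{K'}-\Sigma_K\|_{Y^r}^p$. The terms
are indexed by tuples $l=(l_1,\dots,l_{np})$ of lattice points. Since the $g_k$
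are independent and centered, a term vanishes unless $l$ belongs to the set
$\mathcal P$ of tuples in which no point occurs exactly once. Hence
\[
\E\|\Sigma_{K'}-\Sigma_K\|_{Y^r}^p\lesssim\E|g_0|^{np}
\sum_{l\in\mathcal P,\ \max_i|l_i|>K}c_{l_1}\cdots c_{l_{np}}.
\]
It remains to see that the sum over all of $\mathcal P$ is finite, for then its
tails tend to zero. Equality of entries partitions $\{1,\dots,np\}$ into blocks
of sizes $q_1,q_2,\ldots\ge2$. There are finitely many such partitions, and each
contributes at most $\prod_i\sum_kc_k^{q_i}\le\|c\|_{\ell^2}^{np}$.
\end{proof}

Let $\kappa$ be a positive odd integer with
\begin{equation}\label{eq:kappa}
s<S+(\kappa+1)(S+\gamma).
\end{equation}
Since $3S+2\gamma>0$, we can choose $0<\rho<S+\gamma$ with $S+2\rho>0$ and
$S+(\kappa+1)\rho>s$. For odd $n$ set
\[
\mu_n=\min\big(s,\ S+(n-1)\rho\big).
\]
Then $\mu_1=S$, $\mu_n>0$ for $n\ge3$, and $\mu_n=s$ for $n\ge\kappa+2$. Also
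\[
\mu_{n_1+n_2+n_3}<\mu_{n_1}+\mu_{n_2}+\mu_{n_3}+2\gamma.
\]
Indeed, if some $\mu_{n_j}$ equals $s$, the right side is at least
$s+2(S+\gamma)$. Otherwise it equals $S+(n_1+n_2+n_3-3)\rho+2(S+\gamma)$. So
Proposition~\ref{prop:tri} gives
\begin{equation}\label{eq:zzz}
\|\T_I(u_1,u_2,u_3)\|_{X^{\mu_{n_1+n_2+n_3}}}\lesssim
|I|^{\epsilon/2}\prod_{j=1}^3\|u_j\|_{Y^{\mu_{n_j}}}.
\end{equation}
The $\mu_n$ take finitely many values. We now fix $\epsilon$ so small that
Proposition~\ref{prop:tri} holds for all admissible exponents among these
values.

\begin{proposition}\label{prop:zn}
Almost surely, for every odd $n\le\kappa$, the function $z_n$ is well defined on
$J$ and is the restriction of an element of $Y^{\mu_n}$.
\end{proposition}

\begin{proof}
Define deterministic functions, indexed by words of odd length, by
\[
u_{(k)}=\chi(t)e^{it\Lap}f_k,\qquad
u_\kk=\sum_{\kk=\kk_1\kk_2\kk_3}\T_J(u_{\kk_1},u_{\kk_2},u_{\kk_3}).
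\]
The sum runs over all ways to cut $\kk$ into three consecutive words of odd
length. If $\kk$ has length $n$, the spatial Fourier support of $u_\kk$ lies in
the ball of radius $n$ about $k_1-k_2+\dots+k_n$. Lemma~\ref{lem:unit},
\eqref{eq:zzz}, and induction on $n$ therefore give
\[
\|u_\kk\|_{Y^{\mu_n}}\lesssim_n\|u_\kk\|_{X^{\mu_n}}
\lesssim_n\prod_{j=1}^n\|f_{k_j}\|_{H^S}.
\]
By Lemma~\ref{lem:random}, the sums
$z_n^K=\sum_{|k_1|,\dots,|k_n|\le K}g_\kk u_\kk$ converge in
$L^p(\Omega;Y^{\mu_n})$. Along a subsequence they converge almost surely, for
all odd $n\le\kappa$ at once. On $J$ they satisfy the recursion \eqref{eq:zn},
starting from $z_1^K=e^{it\Lap}\sum_{|k|\le K}g_kf_k$. By \eqref{eq:emb} they
converge in $L^4_J$, so their limits satisfy \eqref{eq:zn}, starting from
$e^{it\Lap}f^\omega$.
\end{proof}

\section{Iteration scheme}\label{sec:iter}

This section is deterministic. Fix $\omega$ for which the conclusion of
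Proposition~\ref{prop:zn} holds. We keep the name $z_n$ for the extension in
$Y^{\mu_n}$, and we put $z=\sum_{n\le\kappa}z_n\in Y^S$.

\begin{proposition}[Existence]\label{prop:exist}
There are an open interval $I\ni0$ and $v\in X^s$ such that $z+v$ solves
\eqref{eq:nls} on $I$.
\end{proposition}

\begin{proof}
By \eqref{eq:zn}, it suffices to find a fixed point of $\Gamma v=\D(\one_IF(v))$,
where
\begin{equation}\label{eq:F}
F(v)=|z+v|^2(z+v)-\sum_{n_1+n_2+n_3\le\kappa}z_{n_1}\overline{z_{n_2}}z_{n_3}.
\end{equation}
Expanding $F(v)$ leaves finitely many products. Each one either has a factor $v$
or $\bar v$, or equals $z_{n_1}\overline{z_{n_2}}z_{n_3}$ with
$n_1+n_2+n_3\ge\kappa+2$. Apply Proposition~\ref{prop:tri} with $r=s$ to the
first kind, and \eqref{eq:zzz} to the second. With
$Z=1+\sum_{n\le\kappa}\|z_n\|_{Y^{\mu_n}}$ we get
\[
\|\Gamma v\|_{X^s}\lesssim|I|^{\epsilon/2}Z^3,\qquad
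\|\Gamma v-\Gamma\tilde v\|_{X^s}\lesssim
|I|^{\epsilon/2}Z^2\|v-\tilde v\|_{X^s}
\]
for $v,\tilde v$ in the closed unit ball of $X^s$. If $|I|$ is small, $\Gamma$
is a contraction of this ball.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
Let $\tau>\tau_c$, and let $I\subset J$ be an open interval containing $0$. Then
\eqref{eq:nls} has at most one solution in $z+L^4(I;W^{\tau,4})$.
\end{proposition}

\begin{proof}
Let $u=z+v$ belong to this class; constants may now depend on $z$ and $v$. We
first show that there are $\theta>0$ and $0<b'<\frac12$ such that
\begin{equation}\label{eq:mult}
\|uw\|_{L^2_{I'}}\lesssim\|u\|_{L^4_{I'}}^\theta\|w\|_{X^{0,b'}}
\qquad\text{for all intervals }I'\subset I.
\end{equation}
Since $\sum_NB(M,N)\lesssim M^{-\gamma+\epsilon}$, the definition of $Y^S$ gives
\[
\|P_Mz\cdot e^{it\Lap}\phi\|_{L^2_I}\lesssim M^{-S-\gamma+\epsilon}\|\phi\|_2.
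\]
For $v$, decompose $\phi$ along a grid of cubes $Q$ of side $M$, and fix
$\tau_c<\tau'<\tau$. Bounded overlap of Fourier supports, H\"older's inequality,
and \eqref{eq:L4cube} give
\[
\|P_Mv\cdot e^{it\Lap}\phi\|_{L^2_I}^2\lesssim
\sum_Q\|P_Mv\|_{L^4_I}^2\|e^{it\Lap}\phi_Q\|_{L^4_I}^2
\lesssim M^{2(\tau'-\tau)}\|\phi\|_2^2.
\]
By \eqref{eq:transfer}, there is thus $\delta>0$ such that
$\|P_Mu\cdot w\|_{L^2_{I'}}\lesssim M^{-\delta}\|w\|_{X^{0,b_1}}$ for every
$b_1>\frac12$. On the other hand, Bernstein's inequality and the embedding
$H^{1/4}(\R)\subset L^4(\R)$ give
\[
\|P_Mu\cdot w\|_{L^2_{I'}}\le\|P_Mu\|_{L^4(I';L^\infty)}\|w\|_{L^4(\R;L^2)}
\lesssim M^{d/4}\|u\|_{L^4_{I'}}\|w\|_{X^{0,1/4}}.
\]
Choose $\theta>0$ with $\theta d/4<(1-\theta)\delta$, and then $b_1>\frac12$
with $b':=(1-\theta)b_1+\theta/4<\frac12$. Interpolating the two bounds and
summing over $M$ proves \eqref{eq:mult}.

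Now let $u,\tilde u$ be two solutions in the class that agree on $[0,t_0]$,
where $0\le t_0\in I$. Let $I'=[t_0,t_0+T]\subset I$ and $h=|u|+|\tilde u|$. By
\eqref{eq:mult}, $\|hw\|_{L^2_{I'}}\le\eta\|w\|_{X^{0,b'}}$, where $\eta\to0$ as
$T\to0$. The function $G=\one_{I'}(|u|^2u-|\tilde u|^2\tilde u)$ satisfies
$|G|\lesssim h^2|u-\tilde u|$. By duality,
\[
\|G\|_{X^{0,-b'}}\lesssim\eta\|h(u-\tilde u)\|_{L^2_{I'}},
\]
and the right side is finite because $u,\tilde u\in L^4_I$. On $I'$ we have
$u-\tilde u=\D G$. Since $b'<1-b'$, \eqref{eq:duhamel} yields
\[
\|h(u-\tilde u)\|_{L^2_{I'}}\le\eta\|\D G\|_{X^{0,1-b'}}
\lesssim\eta^2\|h(u-\tilde u)\|_{L^2_{I'}}.
\]
For small $T$ this forces $u=\tilde u$ on $I'$. Solutions are continuous in time
with values in $H^{\min(S,-d/4)}$, so $u=\tilde u$ at all positive times in $I$.
Negative times are treated in the same way.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

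Since $\kappa_0$ is odd and $z_n=0$ for even $n$, we may assume that $\kappa$ is
odd. The hypothesis $S>S_*(d,\sigma)$ says exactly that
\[
S>-\frac\gamma2,\qquad2S+\sigma-\frac32>s_c,\qquad S+\sigma-1>s_c.
\]
The first inequality implies that each of the numbers
\[
2S+\sigma-\frac32,\qquad S+\sigma-1,\qquad S+(\kappa+1)(S+\gamma)
\]
exceeds $\max(S,0)$. Each also exceeds $s_c$, the last one by the choice of
$\kappa_0$. So there is an $s$ satisfying \eqref{eq:Ss} and \eqref{eq:kappa}.

Propositions~\ref{prop:zn} and \ref{prop:exist} now give, almost surely, a
solution $z+v$ with $v\in X^s\subset C(\R;H^s)$. By \eqref{eq:emb},
$v\in L^4(I;W^{\tau,4})$ for every $\tau$ with $\tau_c<\tau<s-\tau_c$.
Proposition~\ref{prop:unique} gives (ii).

If $d\ge\sigma$, then $H^s\subset\dot H^{s_c}$, and (i) follows. Finally, let
$d<\sigma<2d$, so that $\kappa\ge3$. Then every product left in \eqref{eq:F}
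contains one of $v,z_3,\dots,z_\kappa$ or its conjugate. This factor lies in
$L^2_I$ and the other two lie in $L^4_I$, so $F(v)\in L^1_I$. By Duhamel's
formula, $\hat v(t,\xi)$ is bounded on $I\times\R^d$ and continuous in $t$. The
weight $|\xi|^{2s_c}$ is integrable on $|\xi|\le1$, where we use dominated
convergence. It is bounded on $|\xi|\ge1$, where we use $v\in C(I;L^2)$. Hence
$v\in C(I;\dot H^{s_c})$. \qed

\begin{thebibliography}{CFOU}

\bibitem[BOP1]{BOP1} \'A. B\'enyi, T. Oh, and O. Pocovnicu, \emph{Wiener
randomization on unbounded domains and an application to almost sure
well-posedness of NLS}, arXiv:1405.7326.

\bibitem[BOP2]{BOP2} \'A. B\'enyi, T. Oh, and O. Pocovnicu, \emph{On the
probabilistic Cauchy theory of the cubic nonlinear Schr\"odinger equation on
$\R^d$, $d\ge3$}, Trans. Amer. Math. Soc. Ser. B \textbf{2} (2015), 1--50.

\bibitem[BOP3]{BOP3} \'A. B\'enyi, T. Oh, and O. Pocovnicu, \emph{Higher order
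expansions for the probabilistic local Cauchy theory of the cubic nonlinear
Schr\"odinger equation on $\R^3$}, arXiv:1709.01910.

\bibitem[Bou96]{Bou96} J. Bourgain, \emph{Invariant measures for the
2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{176}
(1996), 421--445.

\bibitem[Bou98]{Bou98} J. Bourgain, \emph{Refinements of Strichartz' inequality
and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not.
(1998), no.~5, 253--283.

\bibitem[CFOU]{CFOU} J.-B. Casteras, J. F\"oldes, I. Oliveira, and G. Uraltsev,
\emph{Probabilistic well-posedness of generalized cubic nonlinear Schr\"odinger
equations with strong dispersion using higher order expansions},
arXiv:2411.18184.

\bibitem[CFU1]{CFU1} J.-B. Casteras, J. F\"oldes, and G. Uraltsev, \emph{Almost
sure local well-posedness for cubic nonlinear Schr\"odinger equation with higher
order operators}, arXiv:2203.03500.

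\bibitem[CFU2]{CFU2} J.-B. Casteras, J. F\"oldes, and G. Uraltsev, \emph{Higher
order expansion for the probabilistic local well-posedness theory for a cubic
nonlinear Schr\"odinger equation}, arXiv:2401.08872.

\bibitem[DLM]{DLM} B. Dodson, J. L\"uhrmann, and D. Mendelson, \emph{Almost sure
local well-posedness and scattering for the 4D cubic nonlinear Schr\"odinger
equation}, arXiv:1802.03795.

\bibitem[DNY]{DNY} Y. Deng, A. R. Nahmod, and H. Yue, \emph{Random tensors,
propagation of randomness, and nonlinear dispersive equations}, Invent. Math.
\textbf{228} (2022), 539--686.

\bibitem[GTV]{GTV} J. Ginibre, Y. Tsutsumi, and G. Velo, \emph{On the Cauchy
problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem[Kan]{Kan} C. Kaneshiro, \emph{A new proof of the abstract random tensor
estimate by Deng, Nahmod, and Yue}, arXiv:2512.02250.

\bibitem[LP]{LP} F. Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_p$
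$(1<p<\infty)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986),
289--292.

\bibitem[SSW]{SSW} J. Shen, A. Soffer, and Y. Wu, \emph{Almost sure
well-posedness and scattering of the 3D cubic nonlinear Schr\"odinger equation},
arXiv:2110.11648.

\bibitem[TVV]{TVV} T. Tao, A. Vargas, and L. Vega, \emph{A bilinear approach to
the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998),
967--1000.

\end{thebibliography}

\end{document}
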